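\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fc}{\mathrm{open}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textsc{Opt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Online Facility Location with Linear Delay:\\ A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online facility location with two-sided delay, clients arrive over time in
a metric space and may wait before they are connected. An algorithm pays for
opening facilities, for connections, and for the waiting on both ends of each
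connection. Bienkowski, B\"ohm, Byrka and Marcinkowski [APPROX 2022] gave a
$3.869$-competitive deterministic algorithm for this problem. Their proof
compares two infinite families of factor-revealing linear programs and ends
with a computer solution of a program with $1500$ clients.

We give an elementary proof of the slightly better ratio $3.86$, with no
linear program and no computer. We run their greedy algorithm with scaled
opening costs and inspect the offers of the clients at a single random time.
This reduces the theorem to an inequality about one client, which follows from
a page of calculus. We also rederive their $O(\log n/\log\log n)$ bound for
one-sided delay.
\end{abstract}

\section{Introduction}

In the facility location problem, we open facilities at points of a metric
space and connect every client to one of them, so as to minimize the sum of
the opening costs and the connection distances. Opening costs may differ
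between locations. If $n$ clients arrive online and each must be connected at
once, the optimal competitive ratio is
$\Theta(\log n/\log\log n)$~\cite{Mey01,Fot08}. In models \emph{with delay},
both the algorithm and the offline optimum may postpone a connection and pay
for the time lost. Two such models have been studied.

\paragraph*{Facility location with one-sided delay}
In the model of Azar and Touitou~\cite{AT19,AT20}, a facility can be used only
at the instant of its opening. We consider linear delay, where a client pays
the time between its arrival and its connection.

\paragraph*{Facility location with two-sided delay}
In the model of Bienkowski, B\"ohm, Byrka and Marcinkowski~\cite{BBBM22}, a
facility stays available after its opening. A client that uses it later pays,
in addition, the time that has passed since the opening. The main theorem
of~\cite{BBBM22} is that this model admits a $3.869$-competitive deterministic
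algorithm.

\subsection{Our Results and Techniques}

We give a self-contained proof of that theorem, with a slightly smaller
constant.

\begin{theorem}\label{thm:two}
Online facility location with two-sided linear delay has a deterministic
$3.86$-competitive algorithm.
\end{theorem}

The algorithm is the greedy one of~\cite{BBBM22}, run with all opening costs
divided by $1.3$. Waiting clients make growing offers to the possible
locations, and a facility opens when the offers cover its cost. As
in~\cite{BBBM22}, we consider one facility of the optimal solution at a time
and use two facts: the offers for its location never exceed its opening cost,
and the costs of using open facilities obey the triangle inequality.

In~\cite{BBBM22} these facts become the constraints of a linear program for
each number of clients. A second family of programs bounds the first, and the
constant comes from a solver's certificate for one program with over a million
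constraints. We replace all of this by one expectation. We define a random
time~$T$, depending on the run of the algorithm, such that the expected offer
of \emph{each single client} at time~$T$ covers its excess over its cost in the
optimum. Since the offers at time~$T$ sum to at most the opening cost, the
theorem follows. Randomness appears only in the analysis.

The scaling is what leaves room for a simple choice of~$T$. It lets us charge
less to clients that are served from far away. These are the clients that
could otherwise keep leaving without ever causing a facility to open nearby.

For completeness, we also derive the second result of~\cite{BBBM22}.

\begin{theorem}\label{thm:one}
Online facility location with one-sided linear delay has a deterministic
$O(\log n/\log\log n)$-competitive algorithm.
\end{theorem}

\subsection{Related work}

The closest work is~\cite{BBBM22}, and we know of no other analysis of the
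two-sided model. Its algorithm extends an offline greedy algorithm of Jain,
Mahdian, Markakis, Saberi and Vazirani~\cite{JMS02,JMMSV03}, who also developed
the facility-by-facility analysis by dual fitting. They bounded their
factor-revealing programs by hand, through weighted sums of constraints. Our
expectation is such a weighted sum, with weights that adapt to the run.
Bounding a whole family of programs by a single finite one was studied by
Mahdian and Yan~\cite{MY11} and by Fernandes et al.~\cite{FMMP15}.

Scaling the opening costs is a standard offline device, used by Charikar and
Guha~\cite{CG05} and by Mahdian, Ye and Zhang~\cite{MYZ06}; see~\cite{HMM26}
for the current state of the offline problem. For one-sided delay, Azar and
Touitou~\cite{AT20} obtained the ratio $O(\log n)$, also for nonlinear waiting
costs.

\subsection{Preliminaries}

Let $(\X,\dist)$ be a metric space and $\Y\subseteq\X$ the set of possible
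locations, where $y\in\Y$ has opening cost $\fc(y)\geq0$. We take $\Y$ to be
finite, which only serves to make the events of the algorithm well defined. A
remark at the end of Section~\ref{sec:numbers} covers infinite~$\Y$.

Client $j$ arrives at time $t_j$ at a point $x_j$, and is \emph{active} until
it is connected. A \emph{facility} is a pair $(y,\tau)$ of a location and an
opening time, and costs $\fc(y)$; a location may be opened many times.
Connecting $j$ to $(y,\tau)$ at time $t\geq\max\{t_j,\tau\}$ costs
\[
   (t-t_j)+\dist(x_j,y)+(t-\tau).
\]
The one-sided model requires $t=\tau$. We write $\xi^+=\max\{\xi,0\}$.

\section{Algorithm for the Two-Sided Variant}

Fix $\gamma=11/5$ and $\sigma=13/10$, so that $\gamma\sigma=2.86$. At time $t$,
an active client $j$ has the \emph{budget} $\alpha_j(t)=\gamma(t-t_j)$ and makes
each location $y$ the \emph{offer}
\[
   \beta_j^t(y)=\sigma\cdot\bigl(\alpha_j(t)-\dist(x_j,y)\bigr)^+ .
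\]
The \emph{price} of a point $x$ at time $t$ is the minimum of
$\dist(x,y)+t-\tau$ over the facilities $(y,\tau)$ opened by the algorithm with
$\tau\leq t$. It is infinite if there are none.

\begin{algorithm}\label{alg:two}
At every time $t$, apply the following rules, in any order, until neither
applies.
\begin{enumerate}
\item[(a)] If the budget of an active client $j$ is at least the price of
$x_j$, connect $j$ to a facility attaining this price.
\item[(b)] If, for some location $y$, the active clients with
$\alpha_j(t)\geq\dist(x_j,y)$ form a nonempty set and their offers for $y$ sum
to at least $\fc(y)$, open $(y,t)$ and connect these clients to it.
\end{enumerate}
\end{algorithm}

Each application of a rule connects a client, so there are finitely many. As
budgets grow without bound, every client is connected eventually.

\subsection{Basic observations}

Suppose that $j$ is connected at time $c_j$ to $(y,\tau)$. Let
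\[
   w_j=c_j-t_j,\qquad r_j=\dist(x_j,y)+c_j-\tau .
\]
Both rules guarantee $r_j\leq\gamma w_j$. In the analysis, $\beta_j^t(y)$ is
given by the formula above for $t\in[t_j,c_j]$, and is zero at all other times.

\begin{observation}\label{obs:cost}
The cost of Algorithm~\ref{alg:two} is at most $3.86\sum_j(w_j-r_j/13)$.
\end{observation}

\begin{proof}
Charge $w_j+r_j+\sigma(\gamma w_j-r_j)$ to client $j$. The first two terms pay
for its connection and all its waiting. The last term is nonnegative, and under
rule~(b) it is the offer of $j$ for the new facility, so these terms cover the
opening costs. The charge equals $3.86\,w_j-0.3\,r_j$, and $0.3>3.86/13$.
\end{proof}

\begin{observation}\label{obs:offers}
For every location $y$ and time $t$, we have $\sum_j\beta_j^t(y)\leq\fc(y)$.
\end{observation}

\begin{proof}
Only clients with $t_j<t\leq c_j$ contribute. At times $t'$ slightly before
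$t$, they are all active and rule~(b) does not apply, so their offers sum to at
most $\fc(y)$. Let $t'$ tend to $t$.
\end{proof}

\section{Competitive Analysis via a Random Time}\label{sec:random}

Fix a facility of an optimal solution and call the set $S$ of its clients a
\emph{star}. Shift time so that this facility is $(y^*,0)$, and let
$d_j=\dist(x_j,y^*)$. The two waiting costs of $j\in S$ in the optimum sum to at
least $|t_j|$, so the star costs the optimum at least
\begin{equation}\label{eq:star}
   \fc(y^*)+\sum_{j\in S}\bigl(d_j+|t_j|\bigr).
\end{equation}

\subsection{The random time}

Let $P(t)$ be the price of $y^*$ at time $t$, and let $m(t)=P(t)-t$. By the
definition of the price, $m$ is a nonincreasing, right-continuous step
function, and it is eventually finite. We use the nondecreasing function
\[
g(t)=\begin{cases}
  0 & \text{if } t\leq\frac{13}{12},\\[2pt]
  0.72\,\bigl(t-\frac{13}{12}\bigr) & \text{if } \frac{13}{12}\leq t\leq\frac54,\\[2pt]
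  1-\frac{11}{8t^2} & \text{if } \frac54\leq t<11,\\[2pt]
  1 & \text{if } t\geq11,
\end{cases}
\]
which is continuous except at $11$. Put $W(t)=0$ for $t<0$, and for $t\geq0$ put
\[
   W(t)=g\bigl(1+t/m(t)\bigr)\ \text{ if } m(t)>0,
   \qquad W(t)=1\ \text{ if } m(t)\leq0,
\]
where $t/\infty=0$. Then $W$ is nondecreasing and right-continuous, and it
tends to $1$. Let $T$ be a random time with $\Pr[T\leq t]=W(t)$.

The next lemma collects the numerical facts about $g$ that we need. It is
proved in Section~\ref{sec:numbers}.

\begin{lemma}\label{lem:g}
Let $1<z<11$ and $u=6z/11$. Define
\[
   H(v)=\gamma\sigma\int_v^z\bigl(g(z)-g(t)\bigr)\,dt,
   \qquad
   L(v)=\tfrac{12}{13}z-1-\max\{v-u,\;2v-2\}.
\]
\begin{enumerate}
\item[(i)] $L(v)\leq H(v)$ for all $v\in[u,z]$.
\item[(ii)] $L(u)+z/13\leq H(u)+\sigma z\,(1-g(z))$.
\item[(iii)] $\sigma\,t(t-1)\,g'(t)\geq1/13$ for all $t\in(\frac{13}{12},11)$
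other than $\frac54$.
\end{enumerate}
\end{lemma}

\subsection{Bounding the excess of one client}

\begin{lemma}\label{lem:client}
Every client $j\in S$ satisfies\/
$w_j-r_j/13-d_j-|t_j|\leq\E\bigl[\beta_j^T(y^*)\bigr]$.
\end{lemma}

\begin{proof}
Denote the left side by $\Delta$. We may assume $\Delta>0$, and hence $w_j>0$.
Drop the index from $w_j,r_j,d_j$, and write
\[
   a=t_j,\qquad s=c_j,\qquad b=a+d/\gamma,\qquad
   q=\gamma(s-b)=\gamma w-d,\qquad \pi=P(s).
\]
The offer of $j$ for $y^*$ at a time $t\leq s$ is $\gamma\sigma(t-b)^+$.

We use the triangle inequality twice. First, the facility serving $j$ shows that
\begin{equation}\label{eq:pi}
   \pi\leq r+d\leq q+2d .
\end{equation}
Second, rule~(a) did not connect $j$ at any time $t\in[a,s)$, so
$\gamma(t-a)\leq P(t)+d$ at those times. Letting $t$ tend to $s$ gives
$\lim_{t\uparrow s}m(t)\geq q-s$. Since $m$ is nonincreasing and $m(s)=\pi-s$,
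\begin{equation}\label{eq:m}
   m(t)\geq\max\{\pi,q\}-s\qquad\text{for all } t<s.
\end{equation}
Moreover, $w-|a|=s-2a^+$, $r\geq\pi-d$ and $\frac{12}{13}\geq\frac2\gamma$, so
\begin{equation}\label{eq:delta}
   \Delta\;\leq\; s-\frac{\pi}{13}-\frac{12}{13}\,d-2a^+
   \;\leq\; s-\frac{\pi}{13}-2\max\Bigl\{\frac d\gamma,\;b\Bigr\}.
\end{equation}
As $\Delta>0$, this yields $13s>\pi\geq0$ and $s>2b$. In particular,
$q>\gamma s/2>s$.

\medskip\noindent\emph{Normalization.}
The right side of~\eqref{eq:m} is therefore positive. Rescale times and
distances so that it equals $1$, and put
\[
   z=1+s=\max\{\pi,q\},\qquad u=6z/11,\qquad v=1+b<z .
\]
Then $z-q=\gamma(v-u)$, so~\eqref{eq:pi} gives $0\leq v-u\leq2d/\gamma$. Also
$s>2b\geq2u-2$ gives $z<11$. Thus Lemma~\ref{lem:g} applies,
and~\eqref{eq:delta} implies
\begin{equation}\label{eq:upper}
   \Delta\leq L(v)+\frac{z-\pi}{13}.
\end{equation}
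By~\eqref{eq:m}, we have $W(t)\leq g(1+t)$ for $t<s$. Hence
\begin{equation}\label{eq:lower}
\begin{aligned}
   \E\bigl[\beta_j^T(y^*)\bigr]
   &=\gamma\sigma\int_b^s\Pr[t<T\leq s]\,dt
    =\gamma\sigma\int_b^s\bigl(W(s)-W(t)\bigr)\,dt\\
   &\geq H(v)+\sigma q\,\bigl(W(s)-g(z)\bigr).
\end{aligned}
\end{equation}
We compare~\eqref{eq:upper} with~\eqref{eq:lower}. If $\pi=z$, then $W(s)=g(z)$,
and Lemma~\ref{lem:g}(i) completes the proof.

\medskip\noindent\emph{A drop in the price.}
It remains to treat $\pi<z$, in which case $q=z$ and $v=u$. The price of $y^*$
then drops at time $s$, and the resulting jump of $W$ will pay for the last
term of~\eqref{eq:upper}.

If $\pi\leq1.1s$, then $W(s)=1$, and Lemma~\ref{lem:g}(ii) completes the proof.
Otherwise let $\rho=\min\{z,13s\}>\pi$ and $\theta(p)=p/(p-s)$. On $[\pi,\rho]$,
the function $\theta$ takes values in $[\frac{13}{12},11)$ and satisfies
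$\theta'=-\theta(\theta-1)/p$. By Lemma~\ref{lem:g}(iii) and $p\leq z$, the
function $\sigma z\,g(\theta(p))$ decreases there at rate at least $1/13$. As
$W(s)=g(\theta(\pi))$ and $\theta(\rho)\geq\theta(z)=z$, we get
$\sigma z\,(W(s)-g(z))\geq(\rho-\pi)/13$. So~\eqref{eq:lower} gives
\[
   \E\bigl[\beta_j^T(y^*)\bigr]\geq H(u)+\frac{\rho-\pi}{13}.
\]
If $\rho=z$, this is at least $\Delta$ by~\eqref{eq:upper} and
Lemma~\ref{lem:g}(i). If $\rho=13s$, it is at least $\Delta$
by~\eqref{eq:delta} and $H(u)\geq0$.
\end{proof}

\section{Verification of the competitive bound}\label{sec:numbers}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
All decimal coefficients below are exact. Note that $L(u)=\frac{22}{13}u-1$ for
$u\leq1$, and $L(u)=1-\frac4{13}u$ for $u\geq1$. If $z\geq\frac54$, then
$\int_{-\infty}^zg=z+\frac{11}{8z}-2.34$. Extending the integral of $g$ to
$-\infty$ and substituting $z=11u/6$ gives, for such $z$,
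\[
   H(v)\;\geq\;\hat H(v):=6.6924-2.86\,v-\frac{4.29}{u}+\frac{1.17\,v}{u^2}.
\]

\medskip\noindent\emph{Part (i) for $v=u$.}
\begin{itemize}
\item Let $z\leq\frac54$. Here $L(u)=\frac{12}{13}(z-\frac{13}{12})$, so we may
assume $z>\frac{13}{12}$. Then
\[
   H(u)=2.86\cdot0.72\,\bigl(z-\tfrac{13}{12}\bigr)
        \bigl(\tfrac{13}{24}-\tfrac z{22}\bigr)
   \geq0.99\,\bigl(z-\tfrac{13}{12}\bigr)\geq L(u).
\]
\item Let $z\geq\frac54$ and $u\leq\frac54$, that is,
$u\in[\frac{15}{22},\frac54]$. The expression $\hat H(u)=6.6924-2.86u-3.12/u$ is
concave in $u$, while $L(u)$ is affine on each side of $1$. So three values
suffice:
\[
\begin{array}{c|ccc}
   u & 15/22 & 1 & 5/4\\ \hline
   \hat H(u) & 0.1664 & 0.7124 & 0.6214\\
   L(u) & 2/13<0.154 & 9/13<0.693 & 8/13<0.616
\end{array}
\]
\item Let $u\geq\frac54$. By the AM--GM inequality,
\[
   H(u)=2.86\cdot\frac{11}8\cdot\frac{(z-u)^2}{uz^2}
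   =\frac{13}{16u}\geq1-\frac{4u}{13}=L(u).
\]
\end{itemize}

\noindent\emph{Part (i) for $v>u$.}
We have $H'(v)=-2.86\,(g(z)-g(v))$. The slope of $L$ is $-1$ for $v<2-u$ and
$-2$ for $v>2-u$.
\begin{itemize}
\item Let $z\leq\frac54$. Then $g(z)\leq0.12$, so $H'>-1$ and $H-L$ increases
in $v$.
\item Let $u\geq1$. We claim that $g(z)-g(u)<0.69$; then $H'>-2$ on $[u,z]$, and
again $H-L$ increases. For $u\geq\frac54$, the difference is
$\frac{85}{88u^2}<0.62$. For $u\leq\frac54$, it is below $0.68$, because
\[
   g(z)=1-\tfrac9{22u^2}\leq\tfrac{13}{22}+\tfrac9{11}(u-1)
   \quad\text{and}\quad g(u)\geq0.72\,(u-1)-0.06 .
\]
\item Let $z\geq\frac54$ and $u\leq1$. The affine function $\hat H$ has slope at
least $-1.69$, so the minimum of $\hat H-L$ over all $v\geq u$ is at $v=u$ or at
$v=2-u$. The first point was checked above. At the second,
\[
   \hat H(2-u)-L(2-u)
   =3.9724+\Bigl(2.86-\frac{48}{13}\Bigr)u-\frac{5.46}u+\frac{2.34}{u^2}.
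\]
This is positive at $u=1$ by the table. It is decreasing for $0<u\leq1$, as its
derivative is $\bigl(3.64-\frac{48}{13}\bigr)-0.78\,(1-u)(2-u)(3+u)/u^3<0$.
\end{itemize}

\noindent\emph{Part (ii).}
If $u\leq\frac54$, then $g(z)\leq g(\frac{55}{24})<\frac34$, and the claim
follows from~(i). If $u\geq\frac54$, the left side is $1-u/6$. Since
$\sigma z=\gamma\sigma(z-u)$, the right side is
\[
   \gamma\sigma\int_u^z\frac{11}{8t^2}\,dt=\frac{143}{80u}
   \geq\frac3{2u}\geq1-\frac u6 .
\]

\noindent\emph{Part (iii).}
On the linear piece, $t(t-1)g'(t)\geq\frac{13}{144}\cdot0.72=0.065$. On the next
piece, $t(t-1)g'(t)=\frac{11(t-1)}{4t^2}\geq\frac5{22}$. Finally,
$1.3\cdot0.065>\frac1{13}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Sum Lemma~\ref{lem:client} over a star $S$. By Observation~\ref{obs:offers},
\[
   \sum_{j\in S}\Bigl(w_j-\frac{r_j}{13}-d_j-|t_j|\Bigr)
   \leq\E\Bigl[\sum_{j\in S}\beta_j^T(y^*)\Bigr]\leq\fc(y^*).
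\]
Thus $\sum_{j\in S}(w_j-r_j/13)$ is at most the quantity~\eqref{eq:star}.
Summing over the stars and applying Observation~\ref{obs:cost} bounds the cost
of Algorithm~\ref{alg:two} by $3.86\cdot\OPT$.
\end{proof}

\begin{remark}
If $\Y$ is infinite, the greedy rules need not have a first moment of
application, here or in~\cite{BBBM22}. In that case fix $\varepsilon>0$ and use
a growing finite subset of~$\Y$. When client $k$ arrives, add, for each
$B\subseteq\{1,\dots,k\}$ containing $k$, a location $y_B$ that minimizes
$\fc(y)+\sigma\sum_{j\in B}\dist(x_j,y)$ up to an error of $\varepsilon2^{-k}$.
At any time $t$, let $B$ be the set of clients of $S$ with a positive offer
for~$y^*$. Observation~\ref{obs:offers} for $y_B$ shows that
$\sum_{j\in S}\beta_j^t(y^*)\leq\fc(y^*)+\varepsilon\sum_{j\in S}2^{-j}$.
Nothing else changes, and the cost is at most $3.86\,(\OPT+\varepsilon)$.
\end{remark}

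\section{From Two-Sided to One-Sided Delay}

We follow the reduction of~\cite{BBBM22}, which serves late connections from
copies of the original facility. With a factorial schedule of copies, it needs
only Observation~\ref{obs:offers}.

\begin{algorithm}\label{alg:one}
Simulate Algorithm~\ref{alg:two}. When it opens $(y,\tau)$, do the same, and
make the connections that it makes to this facility at time $\tau$. A client
that it connects to $(y,\tau)$ at a time $\tau+h$ with $h>0$ becomes
\emph{pending} at that time, with \emph{lag}~$h$.

Suppose that $F=\fc(y)>0$, and let $N(h)$ count the clients of this facility
with lag at most~$h$. Let $h_1$ be the least $h>0$ with
$h\cdot\max\{N(h),1\}\geq F$, let $h_k=k!\,h_1$, and let $K$ be the least index
with $h_K\geq F$. At the times $\tau+h_1,\dots,\tau+h_K$, open a copy at $y$ and
connect to it the clients pending for $(y,\tau)$.
\end{algorithm}

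\begin{proof}[Proof of Theorem~\ref{thm:one}]
A client with lag $h$ offers at least $\sigma h$ for $y$ at time $\tau+h$, so
$h\leq F$ by Observation~\ref{obs:offers}. Hence there are no pending clients if
$F=0$, and otherwise all of them get connected. As $h_1\geq F/n$, we have
$(K-1)!\leq n$, and so $K=O(\log n/\log\log n)$.

By the choice of $h_1$, at most $F/h_1$ clients have lag below $h_1$. Together
they wait at most $F$ longer than in the simulation. A client with lag $h_1$
waits no longer. A client with lag $h\in(h_{k-1},h_k]$ waits $h_k-h\leq Kh$
longer, and it pays $h$ for the waiting of the facility in the simulation.
Including the $K$ copies, the facility and its clients therefore cost at most
$K+2$ times as much as in the simulation. Every one-sided solution is also a
two-sided solution of the same cost, so Theorem~\ref{thm:two} completes the
proof.
\end{proof}

\end{document}
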